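\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Fucik}{Fu\v{c}\'{\i}k}

\begin{document}
\title{Slopes, corners and piecewise analyticity of the first \Fucik{} curve of the $p$-Laplacian on quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the regularity of the first nontrivial curve $\fC$ in the \Fucik{} spectrum of the $p$-Laplacian, $1<p<\infty$, on a compact quantum graph. At every point of $\fC$, and without any simplicity assumption, both one-sided slopes exist and equal the extreme values of $-\|u^+\|_p^p/\|u^-\|_p^p$ over the solutions $u$ at that point. This formula also holds on bounded domains of $\R^N$. On a graph, $\fC$ is real-analytic outside a finite set whose size is bounded in terms of the number of edges alone, and the whole spectrum is a locally finite union of points and analytic arcs. Corners occur away from the diagonal: a star with $n$ edges can have $2(n-2)$ of them. If the second eigenvalue is simple, two $C^1$ curves of the spectrum pass through its diagonal point. On trees they exhaust the spectrum near that point, but for every $p\neq2$ a graph with one cycle may carry a third branch. In particular, we answer the three questions left open by Prajapati and Goel.
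\end{abstract}

\section{Introduction}

Differential operators on metric graphs describe waves and diffusion in thin networks; the linear theory is presented in \cite{BK}. The first eigenvalue of the $p$-Laplacian on such a graph was studied by Del Pezzo and Rossi \cite{DR}. Although the equation can be integrated on each edge, for $p\ne2$ the vertex conditions couple the edges nonlinearly, and much less is known about the higher spectrum.

\Fucik{} \cite{F} and Dancer \cite{D} attached to a boundary value problem the set of pairs of slopes at which a jumping nonlinearity is resonant. For the Laplacian, this set consists near a simple eigenvalue of two curves, which may coincide \cite{GK,R}. For the $p$-Laplacian on a domain, a first nontrivial curve was found by Cuesta, de Figueiredo and Gossez \cite{CFG}, and local curves near higher eigenvalues by Micheletti and Pistoia \cite{MiPi}. Conti, Terracini and Verzini \cite{CTV} characterized the first curve by an optimal partition problem; see also \cite{MP15,Sa}. The study of the \Fucik{} spectrum on graphs was begun by Prajapati and Goel \cite{PG}, whose work is our starting point.

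Let $\Gamma$ be a compact connected metric graph and $1<p<\infty$. Let $V_D$ be a possibly empty set of vertices such that $\Gamma^\circ=\Gamma\setminus V_D$ is connected. With $\varphi_p(s)=|s|^{p-2}s$ and $u^\pm=\max\{\pm u,0\}$, we consider
\begin{equation}\label{eq:P}
\begin{cases}
-(\varphi_p(u'))'=\mu(u^+)^{p-1}-\nu(u^-)^{p-1}&\text{on the edges},\\
u(v)=0&v\in V_D,\\
\sum_{e\ni v}\varphi_p(u_e'(v))=0&v\notin V_D,
\end{cases}
\end{equation}
where $u$ is continuous and derivatives at a vertex are outgoing. A \emph{solution at} $(\mu,\nu)$ is a nonzero weak solution in $X=\{u\in W^{1,p}(\Gamma):u|_{V_D}=0\}$. The \Fucik{} spectrum $\Sigma$ is the set of points at which there is a solution. We write $\lambda_1<\lambda_2$ for the two lowest eigenvalues. Removing the lines $\mu=\lambda_1$ and $\nu=\lambda_1$ from $\Sigma$ leaves the set $\Sigma^*$ of points whose solutions change sign. For $z\in\Sigma^*$ we put
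\[
K(z)=\{u:\ u\text{ is a solution at }z,\ \|u\|_p=1\},\qquad r(u)=\frac{\int_\Gamma(u^+)^p\,dx}{\int_\Gamma(u^-)^p\,dx}.
\]
We call $\lambda_2$ \emph{simple} if $K(\lambda_2,\lambda_2)=\{\pm\phi_2\}$ for some $\phi_2$.

It is shown in \cite{PG} that the lowest part of $\Sigma^*$ is a Lipschitz curve $\fC$ through $(\lambda_2,\lambda_2)$, the graph of a strictly decreasing function $G$. The one-sided slopes of $\fC$ are computed there at the single point $(\lambda_2,\lambda_2)$, provided that $\lambda_2$ is simple or $p=2$. In all other cases only bounds on difference quotients are obtained. Three questions are posed at the end of \cite[Section~6]{PG}:
\begin{enumerate}[label=(Q\arabic*)]
\item Does the slope formula hold at a multiple eigenvalue when $p\ne2$?
\item For $p\neq2$, does a second curve pass through a simple $(\lambda_2,\lambda_2)$?
\item Do one-sided slopes exist away from the diagonal?
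\end{enumerate}
Our first result answers (Q1) and (Q3).

\begin{theorem}\label{thm:slope}
Let $1<p<\infty$ and let $z=(\mu,G(\mu))$ be any point of $\fC$. Then the right and left derivatives of $G$ at $\mu$ exist, and
\[
G'(\mu^+)=-\max_{u\in K(z)}r(u),\qquad G'(\mu^-)=-\min_{u\in K(z)}r(u).
\]
Hence $\fC$ is differentiable at $z$ if and only if $r$ is constant on $K(z)$. The same holds for the first curve of the Dirichlet $p$-Laplacian on a smooth bounded domain of $\R^N$.
\end{theorem}

Theorem~\ref{thm:slope} contains both parts of \cite[Theorem~1.2]{PG}. A point at which the two slopes differ will be called a \emph{corner}. Like every function with one-sided derivatives, $G$ has at most countably many corners. Our second result says much more on a graph. By an \emph{arc} we mean the graph $\nu=g(\mu)$ of a real-analytic function on an open interval with $g'<0$.

\begin{theorem}\label{thm:analytic}
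Let $1<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item For each $n$ there is a number $N(n)$, independent of $p$, of $V_D$ and of the edge lengths, such that on every graph with $n$ edges $G$ is real-analytic outside a set of at most $N(n)$ points. At these points $G'$ has finite one-sided limits.
\item For every $R>0$, the set $\Sigma^*\cap\{\min\{\mu,\nu\}\le R\}$ is a disjoint union of finitely many points and finitely many arcs. If one of the arcs ends at $z\in\R^2$, its slope tends there to $-r(u)$ for some $u\in K(z)$. In particular, $\Sigma$ has empty interior and the set of all eigenvalues is discrete.
\item For every $n\ge3$ there is a star with $n$ edges on which $\fC$ has at least $2(n-2)$ corners away from the diagonal.
\end{enumerate}
\end{theorem}

Part (i) sharpens the Lipschitz regularity of \cite[Theorem~1.1]{PG}. By part (iii), the exceptional set cannot be reduced to the diagonal point, and $N(n)$ must grow with $n$. Part (ii) fails on domains of dimension at least two, where for $p=2$ infinitely many curves are asymptotic to the trivial lines \cite{MP14}. The closest result to (ii) is Colbrook's theorem \cite{Co} that the $p$-Laplacian of a finite combinatorial graph has finitely many eigenvalues, with bounds uniform in $p$ and in the weights.

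The third result answers (Q2). It also shows how far the two-curve picture of \cite{GK,R} survives for $p\ne2$.

\begin{theorem}\label{thm:branch}
Let $1<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item Let $z\in\fC$ and let $u$ be an isolated point of $K(z)$. Then $\Sigma$ contains a $C^1$ curve through $z$ with slope $-r(u)$ at $z$, analytic except possibly at $z$. If $K(z)$ is finite, then near $z$ the curve $\fC$ is the lower envelope of these curves.
\item Let $\lambda_2$ be simple and $r=r(\phi_2)$. Then $\Sigma$ contains two $C^1$ curves through $(\lambda_2,\lambda_2)$ with slopes $-r$ and $-1/r$, which may coincide if $r=1$. Every arc of Theorem~\ref{thm:analytic}(ii) ending at this point is tangent to one of them. If $\Gamma^\circ$ contains no cycle, then near $(\lambda_2,\lambda_2)$ the spectrum is exactly the union of the two curves.
\item For every $p\ne2$ there is a graph with one cycle on which $\lambda_2$ is simple and $\Sigma$ contains three disjoint arcs that end at $(\lambda_2,\lambda_2)$ and lie on the same side of the diagonal.
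\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:slope} starts from the fact that the mountain pass value defining $\fC$ is a minimum, which is a form of the characterization in \cite{CTV}. We differentiate this minimum in the manner of Danskin \cite{Da}. The main step is Lemma~\ref{lem:var}: at a solution, the Rayleigh quotients of $u^+$ and $u^-$ can be differentiated separately, with no information about the nodal set. Theorem~\ref{thm:analytic} uses the o-minimal structure $\R_{\mathrm{an},\exp}$, a tool that \cite{Co} brought to the combinatorial problem. Here we need the definability of $\sin_p$ and a two-parameter replacement for Sard's theorem (Lemma~\ref{lem:sard}). The example in Theorem~\ref{thm:branch}(iii) perturbs the circle of eigenfunctions of a cycle, a degeneracy exploited earlier by Binding and Rynne \cite{BR} for the periodic problem.

The paper is organized as follows. Section~\ref{sec:pre} collects the known results that we use. Sections~\ref{sec:slope} and~\ref{sec:an} prove Theorem~\ref{thm:slope} and Theorem~\ref{thm:analytic}(i)--(ii). Section~\ref{sec:branch} is devoted to Theorem~\ref{thm:branch}, and Section~\ref{sec:star} to the stars of Theorem~\ref{thm:analytic}(iii).

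\section{Preliminaries}\label{sec:pre}

Let $M=\{u\in X:\|u\|_p=1\}$ and $p'=p/(p-1)$. For $b\in\R$ put
\[
I_b(u)=\int_\Gamma|u'|^p\,dx-b\int_\Gamma(u^+)^p\,dx,\qquad Q(u)=\frac{\|u'\|_p^p}{\|u\|_p^p}.
\]
The critical points of $I_b$ on $M$ at level $c$ are the normalized solutions at $(b+c,c)$. Let $\phi_1\in M$ be the nonnegative first eigenfunction, let $\mathbb P$ be the set of paths in $M$ from $-\phi_1$ to $\phi_1$, and set
\[
\alpha(b)=\inf_{P\in\mathbb P}\max_PI_b .
\]
Since $I_{-b}(-u)=I_b(u)+b$ on $M$, we have $\alpha(-b)=\alpha(b)+b$. The following results, stated in \cite{PG} for $b\ge0$, therefore hold for all $b\in\R$.

\begin{prop}[{\cite[Theorem~1.1, Lemma~2.8, Sections 3 and 5]{PG}}]\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\lambda_1=\min Q$ is simple, $\phi_1>0$ on $\Gamma^\circ$, and every eigenfunction of constant sign is a multiple of $\phi_1$.
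\item $I_b$ satisfies the Palais--Smale condition on $M$.
\item $\alpha(b)>\max\{I_b(\phi_1),I_b(-\phi_1)\}$, and $\alpha(b)$ is the least $c$ such that $(b+c,c)\in\Sigma^*$. Moreover $\alpha(0)=\lambda_2$.
\item $\alpha$ is $1$-Lipschitz, and $\fC=\{(b+\alpha(b),\alpha(b)):b\in\R\}$ is the graph of a continuous strictly decreasing involution $G$ of an open half-line.
\item $\Sigma^*$ is closed.
\end{enumerate}
\end{prop}

By (b), if $u_n\in K(z_n)$ and $z_n\to z$, then a subsequence of $(u_n)$ converges in $X$ to an element of $K(z)$. We abbreviate $K_b=K(b+\alpha(b),\alpha(b))$.

For a sign-changing $w\in X$ let
\[
\Phi_b(w)=\max\{Q(w^+)-b,\ Q(w^-)\}.
\]
The next lemma is a version of the partition formula of \cite{CTV,Sa}. We recall the proof because the path in it is needed later; paths of this kind appear in \cite{BP}.

\begin{lemma}\label{lem:path}
For each sign-changing $w\in X$ there is $P_w\in\mathbb P$ with $\max_{P_w}I_b=\Phi_b(w)$ for all $b$. It depends continuously on $w$, uniformly along the path, for the $L^p$ norm. Consequently
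\begin{equation}\label{eq:min}
\alpha(b)=\min\{\Phi_b(w):w\in X\text{ changes sign}\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_\pm=w^\pm/\|w^\pm\|_p$. Let $P_w$ be the concatenation of
\[
-\bigl((1-t)\phi_1^p+tf_-^p\bigr)^{1/p},\qquad t^{1/p}f_+-(1-t)^{1/p}f_-,\qquad \bigl((1-t)f_+^p+t\phi_1^p\bigr)^{1/p},\qquad 0\le t\le1 .
\]
For $f,g\geq0$ one has $|(((1-t)f^p+tg^p)^{1/p})'|^p\le(1-t)|f'|^p+t|g'|^p$ a.e.\ \cite{BeK}. With dominated convergence, this shows that the first and third pieces are continuous in $X$. It also bounds $I_b$ on them by $Q(f_-)$ and $Q(f_+)-b$, respectively. On the second piece $I_b=t(Q(f_+)-b)+(1-t)Q(f_-)$. The continuity in $w$ is clear from the formulas. Thus $\alpha(b)\le\Phi_b(w)$, and equality holds for $w\in K_b$, as one sees by testing the equation with $w^\pm$.
\end{proof}

For a nonempty open $U\subseteq\Gamma^\circ$, let $\lambda_1(U)$ be the minimum of $Q$ over the functions that vanish outside $U$. If $U$ is connected, Proposition~\ref{prop:known}(a) applies to it, with Dirichlet conditions at its boundary. This has two consequences. First, $\lambda_1(U)<\lambda_1(U')$ whenever $U'\subsetneq U$. Second, a positive nodal domain $U$ of a solution at $(\mu,\nu)$ has $\lambda_1(U)=\mu$, and a negative one has $\lambda_1(U)=\nu$.

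\begin{lemma}\label{lem:part}
Let $z=(\mu,\nu)\in\fC$.
\begin{enumerate}[label=(\roman*)]
\item If $U_+,U_-$ are disjoint open sets with $\lambda_1(U_+)\le\mu$ and $\lambda_1(U_-)\le\nu$, then equality holds in both.
\item Suppose that $\Gamma^\circ$ contains no cycle. Let $u\in K(z)$, let $u(x_+)>0>u(x_-)$, and let $x_0$ be a zero of $u$ on the path from $x_+$ to $x_-$. Then the components $U_\pm$ of $\Gamma^\circ\setminus\{x_0\}$ containing $x_\pm$ are nodal domains of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w$ be the difference of nonnegative minimizers on $U_+$ and $U_-$, and let $b=\lambda_1(U_+)-\lambda_1(U_-)$. By \eqref{eq:min}, $(b+\alpha(b),\alpha(b))\le(\lambda_1(U_+),\lambda_1(U_-))\le(\mu,\nu)$ in each coordinate. The outer points both lie on the strictly decreasing curve $\fC$, so they coincide.

(ii) The sets $U_\pm$ are disjoint and contain the nodal domains of $x_\pm$. A strict inclusion would contradict (i).
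\end{proof}

Finally, we recall the solutions on an edge \cite{Dr,LE}. The function $\sin_p$ is the inverse of $x\mapsto\int_0^x(1-t^p)^{-1/p}dt$ on $[0,\pi_p/2]$, extended to $\R$ with the symmetries of the sine. Both $\sin_p$ and $\varphi_p(\sin_p')$ are $C^1$, and $\sin_p(kx)$ solves the eigenvalue equation with $\lambda=(p-1)k^p$. For $\mu,\nu>0$ define
\begin{equation}\label{eq:h}
h_+=\pi_p\Bigl(\frac{p-1}{\mu}\Bigr)^{1/p},\qquad h_-=\pi_p\Bigl(\frac{p-1}{\nu}\Bigr)^{1/p},\qquad h=(h_+,h_-).
\end{equation}
Let $S_h$ be the function of period $h_++h_-$ that equals $(h_\pm/\pi_p)\sin_p(\pi_px/h_\pm)$ for $0\le\pm x\le h_\pm$. The solutions of the differential equation in \eqref{eq:P} are the functions $aS_h(x+\theta)$ with $a\ge0$ and $0\le\theta\le h_++h_-$. We shall also use the $\pi_p$-periodic functions
\begin{equation}\label{eq:yq}
y=|\sin_p|^p,\qquad q=\varphi_p\bigl(\sin_p'/\sin_p\bigr),\qquad\text{which satisfy}\quad q'=-\frac{p-1}{y}.
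\end{equation}
Here $y$ is even and $C^1$, it increases from $0$ to $1$ on $[0,\pi_p/2]$, and $q$ is odd with $q(\pi_p/2)=0$.

\section{The slopes of the first curve at every point}\label{sec:slope}

Let $u$ be a sign-changing solution at $(\mu,\nu)$. For $\psi\in X$ put
\begin{equation}\label{eq:sigma}
\sigma_u(\psi)=\int_\Gamma\bigl(\varphi_p((u^+)')\psi'-\mu(u^+)^{p-1}\psi\bigr)dx=\int_\Gamma\bigl(\varphi_p((u^-)')\psi'-\nu(u^-)^{p-1}\psi\bigr)dx.
\end{equation}
The second equality is the weak form of \eqref{eq:P}. We have $\sigma_u\ne0$. Otherwise $u^+$ would be a nonnegative eigenfunction vanishing on a set of positive measure, contrary to Proposition~\ref{prop:known}(a). For $u\in M$ we write $m(u)=\int_\Gamma(u^+)^p\,dx$, so that $r=m/(1-m)$.

\begin{lemma}\label{lem:var}
Let $u_n\in K(\mu_n,\nu_n)$ and $u\in K(\mu,\nu)$ satisfy $(\mu_n,\nu_n)\to(\mu,\nu)$ and $u_n\to u$ in $X$. Put $m=m(u)$ and choose $\psi\in X$ with $(p-1)\sigma_u(\psi)=m(1-m)$. If $t_n\to0$ and $w_n=u_n+t_n\psi$, then
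\[
Q(w_n^+)=\mu_n+(1-m)t_n+o(t_n),\qquad Q(w_n^-)=\nu_n-mt_n+o(t_n).
\]
In particular, with $b_n=\mu_n-\nu_n$,
\begin{equation}\label{eq:var}
\Phi_{b_n+t_n}(w_n)=\nu_n-mt_n+o(t_n).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t_n\neq0$. Let $L_n(s,\xi)=|\xi|^p-\mu_n(s^+)^p-\nu_n(s^-)^p$, and define $L$ in the same way with $(\mu,\nu)$. These functions are $C^1$ and positively $p$-homogeneous. Put $\zeta_n=(u_n,u_n')$, $\zeta=(u,u')$, $\chi=(\psi,\psi')$ and $D_n=\{w_n>0\}$. Testing the equation of $u_n$ with $w_n^+$ gives $\int_{D_n}\nabla L_n(\zeta_n)\cdot(\zeta_n+t_n\chi)\,dx=0$. By Euler's identity, this reads
\[
\int_{D_n}L_n(\zeta_n)\,dx=-\frac{t_n}{p}\int_{D_n}\nabla L_n(\zeta_n)\cdot\chi\,dx .
\]
Since $\|(w_n^+)'\|_p^p-\mu_n\|w_n^+\|_p^p=\int_{D_n}L_n(\zeta_n+t_n\chi)\,dx$, we obtain
\[
\frac{\|(w_n^+)'\|_p^p-\mu_n\|w_n^+\|_p^p}{t_n}=\int_{D_n}\Bigl(\int_0^1\nabla L_n(\zeta_n+\tau t_n\chi)\,d\tau-\frac1p\nabla L_n(\zeta_n)\Bigr)\cdot\chi\,dx .
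\]
The integrand on the right converges in $L^1(\Gamma)$ to $(1-\frac1p)\nabla L(\zeta)\cdot\chi$. This limit vanishes a.e.\ on $\{u=0\}$, because $u'=0$ a.e.\ there. On $\{u\ne0\}$ the indicator function of $D_n$ converges in measure to that of $\{u>0\}$. The right-hand side therefore tends to
\[
\Bigl(1-\frac1p\Bigr)\int_{\{u>0\}}\nabla L(\zeta)\cdot\chi\,dx=(p-1)\sigma_u(\psi)=m(1-m).
\]
As $\|w_n^+\|_p^p\to m$, the first expansion follows.

The same computation applies to $-u_n$, a solution at $(\nu_n,\mu_n)$, with the direction $-\psi$. By \eqref{eq:sigma}, $\sigma_{-u}=\sigma_u$, so the limit is now $-m(1-m)$. Since $\|w_n^-\|_p^p\to1-m$, this gives the second expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Fix $b\in\R$. We claim that
\begin{equation}\label{eq:danskin}
\alpha(b+t)=\alpha(b)+\min_{u\in K_b}\bigl(-m(u)\,t\bigr)+o(t)\qquad(t\to0).
\end{equation}
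For $u\in K_b$, \eqref{eq:min} and Lemma~\ref{lem:var} with $u_n=u$ give $\alpha(b+t)\le\alpha(b)-m(u)t+o(t)$. Applying this to a maximizer and a minimizer of $m$ on the compact set $K_b$ proves the upper bound in \eqref{eq:danskin}.

For the lower bound, let $t_n\to0$ and $u_n\in K_{b+t_n}$. Along a subsequence $u_n\to u\in K_b$. We use \eqref{eq:min}, and then \eqref{eq:var} with $b_n=b+t_n$ and with $-t_n$ in place of $t_n$:
\[
\alpha(b)\le\Phi_b(u_n-t_n\psi)=\alpha(b+t_n)+m(u)t_n+o(t_n).
\]
Every sequence $t_n\to0$ has such a subsequence, so \eqref{eq:danskin} holds.

Thus $\alpha'(b^+)=-\max_{K_b}m$ and $\alpha'(b^-)=-\min_{K_b}m$, and both numbers lie in $(-1,0)$. Since $G(b+\alpha(b))=\alpha(b)$, the one-sided derivatives of $G$ are the corresponding values of $-m/(1-m)=-r$.

The argument has used only Proposition~\ref{prop:known}(a)--(d) and Lemma~\ref{lem:path}. On a smooth bounded domain $\Omega$, with $X=W_0^{1,p}(\Omega)$, these statements of the proposition are classical and are contained in \cite{CFG}. The proofs of Lemmas~\ref{lem:path} and~\ref{lem:var} remain valid with $\nabla u$ in place of $u'$.
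\end{proof}

\begin{ex}
Consider the star with $n\ge3$ edges of length one and Dirichlet conditions at the pendant vertices. An eigenfunction with eigenvalue $(p-1)k^p$ requires $k\in\frac{\pi_p}2+\pi_p\Z$ if it is nonzero at the centre, and $k\in\pi_p\Z$ otherwise. Hence the second eigenfunctions are $c_i\sin_p(\pi_px)$ on the $i$th edge, where the numbers $a_i=\varphi_p(c_i)$ have sum zero. For them $r=\sum(a_i^+)^{p'}/\sum(a_i^-)^{p'}$. By convexity this ratio is largest for $a=(n-1,-1,\dots,-1)$, so that
\[
G'(\lambda_2^+)=-(n-1)^{1/(p-1)},\qquad G'(\lambda_2^-)=-(n-1)^{-1/(p-1)} .
\]
The case $n=3$, $p=2$ is \cite[Example~6.11]{PG}.
\end{ex}

\section{Piecewise analyticity}\label{sec:an}

In this section \emph{definable} means definable in $\R_{\mathrm{an},\exp}$. This is the real field with the exponential and with the restrictions to compact boxes of functions analytic near those boxes. Sets described by first-order formulas from definable sets are definable; this covers projections, inverse functions and derivatives. We use two further facts.
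\begin{enumerate}[label=(O\arabic*)]
\item \emph{Analytic cell decomposition} \cite{DM}. Given a definable set $A\subseteq\R^j$ and a definable $f:A\to\R$, there is a finite partition of $\R^j$ into analytic cells such that $A$ is a union of cells and $f$ is analytic on each of them. The cells are graphs of, or bands between, definable analytic functions over the cells of such a partition of $\R^{j-1}$. In particular, a definable function of one variable is analytic outside a finite set and has one-sided limits in $[-\infty,\infty]$.
\item \emph{Definable choice} \cite[Chapter~6]{vdD}. A definable surjection has a definable right inverse.
\end{enumerate}

\begin{lemma}\label{lem:def}
The functions $p\mapsto\pi_p$ and $(p,x)\mapsto\sin_px$, for $1<p<\infty$ and $0\le x\le\pi_p/2$, are definable.
\end{lemma}

\begin{proof}
The inverse of $\sin_p$ is $x\mapsto aB_a(x^p)$, where $a=1/p$ and $B_a(s)=\int_0^st^{a-1}(1-t)^{-a}dt$. For $0\le s\le\frac12$,
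\[
B_a(s)=\frac{s^a}{a}\Bigl(1+\sum_{j\ge1}\frac{a(a+1)\cdots(a+j-1)}{j!}\,\frac{a}{a+j}\,s^j\Bigr).
\]
The bracket is analytic in $(a,s)$ near $[0,1]\times[0,\frac12]$, and $s^a=\exp(a\log s)$ is definable. For $\frac12\le s\le1$ we use $B_a(s)=B_a(\frac12)+B_{1-a}(\frac12)-B_{1-a}(1-s)$.
\end{proof}

Fix the combinatorial graph and $V_D$, and let $\ell=(\ell_e)$ be the vector of edge lengths. For $\kappa>0$ let $Z_\kappa$ be the set of all tuples $(p,\ell,\mu,\nu,(a_e),(\theta_e))$ with
\[
\mu,\nu>0,\qquad h_++h_-\ge\kappa\max_e\ell_e,\qquad a_e\ge0,\qquad 0\le\theta_e\le h_++h_-,
\]
for which the functions $u_e(x)=a_eS_h(x+\theta_e)$ form a sign-changing solution of \eqref{eq:P}. For $x\in[0,\ell_e]$, the argument $x+\theta_e$ ranges over at most $1+1/\kappa$ periods of $S_h$. By Lemma~\ref{lem:def}, $Z_\kappa$ is therefore definable. Every point of $\Sigma^*$ has $\mu,\nu>\lambda_1\ge0$. So for fixed $(p,\ell)$ the projection of $Z_\kappa$ to the $(\mu,\nu)$-plane is $\Sigma^*\cap\{h_++h_-\ge\kappa\max\ell_e\}$.

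\begin{lemma}\label{lem:sard}
Fix $p$ and $\ell$. Let $t\mapsto(\mu(t),\nu(t),a(t),\theta(t))$ be a definable map from an interval into the corresponding fibre of $Z_\kappa$, and let $u_t$ be the associated solutions. Then, for all but finitely many $t$,
\[
\nu'(t)=-r(u_t)\,\mu'(t).
\]
\end{lemma}

\begin{proof}
By (O1), the functions $\mu,\nu,\theta_e,a_e$ and $a_e^{p-1}$ are $C^1$ near every $t$ outside a finite set. Fix such a $t$. The functions $S_h(x)$ and $\varphi_p(S_h'(x))$ are locally Lipschitz in $(x,h)$. Indeed, they are continuous, and they are $C^1$ on each of the closed polyhedral regions where $x$ stays in a given arch. Writing $u=u_t$ and $v=u_s$, we thus have, as $s\to t$,
\begin{equation}\label{eq:lip}
\|v-u\|_\infty+\|\varphi_p(v')-\varphi_p(u')\|_\infty=O(|s-t|),\qquad\|v'-u'\|_\infty\to0 .
\end{equation}
Let $F(\xi)=\mu(t)(\xi^+)^p+\nu(t)(\xi^-)^p$ and $J(w)=\int_\Gamma(|w'|^p-F(w))\,dx$. Then $J(u)=0$ and $J'(u)=0$. Every convex $C^1$ function $f$ satisfies
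\[
0\le f(\xi)-f(\xi_0)-f'(\xi_0)(\xi-\xi_0)\le(f'(\xi)-f'(\xi_0))(\xi-\xi_0).
\]
Applying this to $|\cdot|^p$ and to $F$ gives
\[
|J(v)|\le\int_\Gamma\Bigl(p\bigl(\varphi_p(v')-\varphi_p(u')\bigr)(v'-u')+\bigl(F'(v)-F'(u)\bigr)(v-u)\Bigr)dx=o(|s-t|),
\]
by \eqref{eq:lip}. On the other hand, testing the equation of $v$ with $v$ yields
\[
J(v)=(\mu(s)-\mu(t))\|v^+\|_p^p+(\nu(s)-\nu(t))\|v^-\|_p^p .
\]
Divide by $s-t$ and let $s\to t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}(ii)]
On $A=\Sigma^*\cap\{\min\{\mu,\nu\}\le R\}$ the sum $h_++h_-$ is bounded below. So for small $\kappa$ the set $A$ lies in the projection of $Z_\kappa$, and it is definable. Decompose it into analytic cells.

By (O2), every definable curve in $A$ lifts to $Z_\kappa$. Lemma~\ref{lem:sard} then shows that $A$ contains no vertical segment, and hence no open cell. The cells of $A$ are therefore points and graphs of analytic functions $g$. For each such graph, the lemma gives $g'(\mu)=-r(u_\mu)<0$ with $u_\mu\in K(\mu,g(\mu))$, apart from finitely many $\mu$. Removing these points leaves finitely many arcs.

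Suppose that an arc ends at $z\in\R^2$. Then $z\in\Sigma^*$ by Proposition~\ref{prop:known}(e), and along a sequence $u_\mu\to u\in K(z)$. The definable function $g'$ has a limit at the endpoint, which must be $-r(u)$. Finally, each arc meets the diagonal at most once, so there are finitely many eigenvalues below $R$.
\end{proof}

Because the decomposition is cylindrical, the proof also gives the following local description.

\begin{corollary}\label{cor:local}
Let $z=(\mu_0,\nu_0)\in\Sigma^*$. Near $z$, the set $\Sigma^*\cap\{\mu>\mu_0\}$ coincides with a finite union of graphs $g_1<\dots<g_j$ over an interval $(\mu_0,\mu_0+\varepsilon)$, possibly with $j=0$. Each graph is an arc ending at $z$ and is $C^1$ up to $z$. A continuous curve in $\Sigma^*$ that leaves $z$ into $\{\mu>\mu_0\}$ initially follows one of these arcs. The same holds for $\mu<\mu_0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}(i)]
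Let $L=\max\ell_e$. Let $w$ equal $\sin_p(2\pi_px/L)$ on a longest edge and vanish elsewhere. By \eqref{eq:min}, $\lambda_2\le\Phi_0(w)=(p-1)(2\pi_p/L)^p$. On $\fC$ we have $\min\{\mu,\nu\}\le\lambda_2$, and therefore $h_++h_-\ge L/2$.

By Proposition~\ref{prop:known}(c), $\alpha(b)$ is thus the least $c$ for which $(p,\ell,b+c,c)$ lies in the projection of $Z_{1/2}$. Consequently $(p,\ell,\mu)\mapsto G(\mu)$ is a definable function of all its arguments. Apply (O1) to it. Over a fixed $(p,\ell)$, each cell in its domain has as fibre the empty set, a point, or an open interval on which $G$ is analytic. The number of exceptional points is therefore at most the number of cells, which does not depend on $(p,\ell)$. There are only finitely many combinatorial graphs with $n$ edges and finitely many choices of $V_D$, so this gives $N(n)$. The one-sided limits of $G'$ exist by Corollary~\ref{cor:local}.
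\end{proof}

\section{Branches of the spectrum through a point of the first curve}\label{sec:branch}

\subsection{The branch of an isolated solution}

We raise the functional near all the other solutions, so that the mountain pass is forced through the chosen one.

\begin{proof}[Proof of Theorem~\ref{thm:branch}(i)]
Let $z=(b_0+\alpha(b_0),\alpha(b_0))$ and $m=m(u)$. The set $K'=K_{b_0}\setminus\{u\}$ is compact.

\emph{Step 1: the penalization.} The path $P_u$ of Lemma~\ref{lem:path} does not meet $K'$. Indeed, its sign-changing elements have the form $su^+-tu^-$ with $s,t>0$. Such a function is a solution at $z$ only if $(s^{p-1}-t^{p-1})\sigma_u=0$, that is, only if $s=t$.

Choose $\rho>0$ such that the $L^p$ distance between $P_u$ and $K'$ exceeds $4\rho$. Cover $K'$ by finitely many $L^p$ balls of radius $\rho$ with centres $v_i\in K'$. Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ below $(2\rho)^p$ and to $1$ above $(3\rho)^p$. Put
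\[
\chi(v)=1-\prod_i\beta(\|v-v_i\|_p^p).
\]
Then $\chi=1$ within $L^p$ distance $\rho$ of $K'$, and $\chi=0$ within $L^p$ distance $\rho$ of $P_u$. Moreover $\chi$ is $C^1$ on $L^p$, and $\chi'$ is bounded in $L^{p'}$ on $M$. For $\delta>0$ let
\[
\alpha_\delta(b)=\inf_{P\in\mathbb P}\max_P(I_b+\delta\chi).
\]
This function is $1$-Lipschitz and $\alpha\le\alpha_\delta\le\alpha+\delta$. By Lemma~\ref{lem:path},
\begin{equation}\label{eq:pen}
\alpha_\delta(b)\le\Phi_b(w)\qquad\text{for all $b$ and all $w$ close to $u$}.
\end{equation}
In particular $\alpha_\delta(b_0)=\alpha(b_0)$.

\emph{Step 2: critical points.} The functional $I_b+\delta\chi$ satisfies the Palais--Smale condition on $M$. The proof is that of \cite[Lemma~3.6]{PG}, since the extra term $\langle\chi'(v_n),v_n-v\rangle$ tends to zero when $v_n\to v$ in $L^p$. By Proposition~\ref{prop:known}(c), $\alpha_\delta(b)$ exceeds the values of the functional at $\pm\phi_1$. The mountain pass theorem on $C^1$ manifolds \cite[Theorem~2.1]{Cu} therefore gives a critical point $v_{\delta,b}\in M$ at level $\alpha_\delta(b)$.

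As $(\delta,b)\to(0,b_0)$, these points form Palais--Smale sequences for $I_{b_0}$ at level $\alpha(b_0)$, so their distance to $K_{b_0}$ tends to zero. Fix $\delta$ so small that $v_b=v_{\delta,b}$ is within $L^p$ distance less than $\rho$ of $K_{b_0}$ for $|b-b_0|\le\delta$. We also require both coordinates of $z-(\delta,\delta)$ to exceed $\lambda_1$. Then $\chi$ is constant near $v_b$, with value $0$ or $1$. Hence $v_b$ is a critical point of $I_b$ at level $\alpha_\delta(b)-\delta\chi(v_b)$.

If $\chi(v_b)=1$ along a sequence $b\to b_0$, then in the limit $z-(\delta,\delta)\in\Sigma^*$, which contradicts Proposition~\ref{prop:known}(c). Write $\alpha_u=\alpha_\delta$. For $b$ near $b_0$ we have shown that $v_b$ is a solution at $(b+\alpha_u(b),\alpha_u(b))$ with $\chi(v_b)=0$. The limit points of $v_b$ as $b\to b_0$ lie in $K_{b_0}\setminus K'$, so $v_b\to u$.

\emph{Step 3: the slope.} By \eqref{eq:pen}, \eqref{eq:min} and \eqref{eq:var},
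\begin{align*}
\alpha_u(b_0+t)&\le\Phi_{b_0+t}(u+t\psi)=\alpha(b_0)-mt+o(t),\\
\alpha(b_0)&\le\Phi_{b_0}(v_{b_0+t}-t\psi)=\alpha_u(b_0+t)+mt+o(t).
\end{align*}
So $\alpha_u'(b_0)=-m$, and the curve $b\mapsto(b+\alpha_u(b),\alpha_u(b))$ has slope $-r(u)$ at $z$. By Corollary~\ref{cor:local}, each half of this curve follows an arc that is $C^1$ up to $z$. The curve is thus $C^1$ near $z$ and analytic away from $z$.

Now let $K_{b_0}$ be finite. For $b$ near $b_0$, any $w\in K_b$ is close to some $u\in K_{b_0}$. Then \eqref{eq:pen} gives $\alpha_u(b)\le\Phi_b(w)=\alpha(b)$. As $\alpha\le\alpha_u$ for every $u$, we conclude that $\alpha=\min_u\alpha_u$ near $b_0$.
\end{proof}

\subsection{A simple second eigenvalue}

\begin{proof}[Proof of Theorem~\ref{thm:branch}(ii)]
Part (i), applied to $\pm\phi_2$, gives the two curves. The assertion on tangents follows from Theorem~\ref{thm:analytic}(ii).

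Suppose that $\Gamma^\circ$ has no cycle. Take $x_\pm$, $x_0$ and $U_\pm$ as in Lemma~\ref{lem:part}(ii) for $u=\phi_2$. We claim that every other component $U$ of $\Gamma^\circ\setminus\{x_0\}$ satisfies $\lambda_1(U)>\lambda_2$. If not, Lemma~\ref{lem:part}(i) gives $\lambda_1(U)=\lambda_1(U_+)=\lambda_2$. The first eigenfunctions of $U$ and $U_+$ have nonzero derivatives at $x_0$, so some combination of them satisfies the Kirchhoff condition there. This combination is a second eigenfunction vanishing on $U_-$, contrary to simplicity.

Let $v\in M$ be a solution at a point $(\mu,\nu)$ near $(\lambda_2,\lambda_2)$, with $v$ near $\phi_2$ in $X$. By the equation, $v$ is also near $\phi_2$ in $C^1$ on each edge. The function $\phi_2$ has no zero in $U_\pm$ and has nonzero derivative at each end of $U_\pm$ where it vanishes. Hence $v$ has exactly one zero $x_v$ in $U_+\cup\{x_0\}\cup U_-$. This zero is close to $x_0$ and lies on the path from $x_+$ to $x_-$.

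The other components $U$ contain no nodal domain of $v$, because $\lambda_1(U)>\max\{\mu,\nu\}$. If $v(x_0)\ne0$, then $v$ has the sign of $v(x_0)$ on each of them. The sign is strict, because a nonnegative solution that vanishes at a point of $U$ vanishes throughout $U$, by the Kirchhoff condition and uniqueness for the initial value problem. In all cases, the components $U_\pm(x_v)$ of $\Gamma^\circ\setminus\{x_v\}$ containing $x_\pm$ are nodal domains of $v$. Therefore
\[
(\mu,\nu)=\bigl(\lambda_1(U_+(x_v)),\ \lambda_1(U_-(x_v))\bigr).
\]
As $x$ moves from $x_+$ to $x_-$, the set $U_+(x)$ grows and $U_-(x)$ shrinks. So two points of this form with the same value of $\mu-\nu$ coincide.

Thus, near $(\lambda_2,\lambda_2)$, each line $\mu-\nu=b$ contains at most one point with a solution near $\phi_2$, and likewise for $-\phi_2$. These two points lie on the curves of part (i). By compactness, every normalized solution at a point near $(\lambda_2,\lambda_2)$ is near $\phi_2$ or $-\phi_2$, and the proof is complete.
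\end{proof}

\subsection{A third branch on a graph with one cycle}

The construction rests on a property of the function $y$ of \eqref{eq:yq}. For $p=2$ the left-hand side of \eqref{eq:infl} below is zero, and the construction breaks down, as it must.

\begin{lemma}\label{lem:infl}
Let $p\ne2$, and let $s_*\in(\pi_p/2,\pi_p)$ be defined by $y(s_*)=1/p'$. Then $y$ is analytic near $s_*$, with $y''(s_*)=0$, $y'''(s_*)\ne0$ and $(p-2)y''''(s_*)<0$. Moreover
\begin{equation}\label{eq:infl}
(p-2)\bigl(y(s_*+t)+y(s_*-t)-2y(s_*)\bigr)<0\qquad\text{for all }t\notin\pi_p\Z .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may replace $s_*$ by $s_1=\pi_p-s_*$. On $(0,\pi_p/2)$ we have $y'=\gamma(y)$, where $\gamma(\xi)=p\,\xi^{1/p'}(1-\xi)^{1/p}$. At $y_0=1/p'$,
\[
(\log\gamma)'=0,\qquad(\log\gamma)''=-p-p',\qquad(\log\gamma)'''=2(p'^2-p^2).
\]
At $s_1$ this gives $y''=0$, $y'''=-(p+p')\gamma(y_0)^3$ and $y''''=2(p'^2-p^2)\gamma(y_0)^4$.

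The function $1-y(\pi_p/2-s)$ solves the differential equation for the exponent $p'$, up to a linear change of $s$. It therefore suffices to prove \eqref{eq:infl} for $p>2$. The function $f(t)=y(s_1+t)+y(s_1-t)$ is even and $\pi_p$-periodic, so we may take $0<t\le\pi_p/2$.

Suppose first that $t\le s_1$. For $0<\xi<1/p$,
\[
\log\frac{\gamma(y_0+\xi)}{\gamma(y_0-\xi)}=\frac2{p'}\operatorname{artanh}(p'\xi)-\frac2p\operatorname{artanh}(p\xi)<0,
\]
because $p'<p$. So, starting from $s_1$, the function $y$ needs strictly more time to rise by any amount $\xi\in(0,1/p]$ to the right than to fall by $\xi$ to the left. Put $\xi=y(s_1+t)-y_0\le1/p$. If $\xi>0$, it follows that $y(s_1-t)<y_0-\xi$. If $\xi\le0$, we simply use $y(s_1-t)<y_0$. In both cases $f(t)<2y_0$.

Suppose now that $s_1<t\le\pi_p/2$. Put $\tau=\pi_p/2-s_1$ and $t'=\pi_p/2-t\in[0,\tau)$. Since $\gamma(\xi)<\gamma(1-\xi)$ for $0<\xi<\frac12$, and $y_0>\frac12$,
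\[
s_1>\int_0^{1/2}\frac{d\xi}{\gamma}>\int_{1/2}^1\frac{d\xi}{\gamma}>\tau .
\]
By the symmetries of $y$ and its monotonicity on $[0,\pi_p/2]$,
\[
f(t)=y(\tau+t')+y(\tau-t')<f(t')\le2y_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}(iii)]
\emph{Step 1: a flow.} Let $\Theta_\eta$ be the time-$\eta$ flow of the vector field $y$ on $\R$. It fixes $\pi_p\Z$ and satisfies $\Theta_{-\eta}(s)=\pi_p-\Theta_\eta(\pi_p-s)$. For $s\notin\pi_p\Z$, \eqref{eq:yq} gives
\begin{equation}\label{eq:flow}
q(\Theta_\eta(s))=q(s)-(p-1)\eta,\qquad\Theta_\eta'(s)=\frac{y(\Theta_\eta(s))}{y(s)} .
\end{equation}
Write $\Theta_\eta(s)=s+\eta Y(s,\eta)$. Then $Y$ is $\pi_p$-periodic in $s$, and $Y(\cdot,\eta)\to y$ uniformly as $\eta\to0$. Near $(s_*,0)$ the function $Y$ is analytic, with $Y=y+\frac\eta2yy'+O(\eta^2)$.

Let $\eta_0\ne0$ be small, with the sign of $p-2$. Since $y'''(s_*)\ne0$, there is $s_0$, tending to $s_*$ as $\eta_0\to0$, with $Y_{ss}(s_0,\eta_0)=0$. Put $d=2s_0-\pi_p\in(0,\pi_p)$, and define $\ell\in(0,\pi_p)$ by $q(\ell)=-(p-1)\eta_0$. Note that $\ell\to\pi_p/2$ as $\eta_0\to0$. For $0<k<\pi_p/\ell$ set
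\begin{gather*}
\eta(k)=-\frac{q(k\ell)}{p-1},\qquad\omega(k)=\frac{\pi_p+kd}2,\\
\Delta(t,k)=\eta(k)\bigl(Y(\omega(k)+t,\eta(k))+Y(\omega(k)-t,\eta(k))\bigr).
\end{gather*}
Then $\eta'(k)=\ell/y(k\ell)>0$, $\eta(1)=\eta_0$ and $\omega(1)=s_0$. For small $\eta_0$,
\begin{equation}\label{eq:max}
\Delta(t,1)<\Delta(0,1)\qquad\text{for }t\notin\pi_p\Z .
\end{equation}
To see this, note that the first three derivatives of $\Delta(\cdot,1)$ vanish at $t=0$. By Lemma~\ref{lem:infl}, the fourth is negative on a neighbourhood of $0$ that does not depend on $\eta_0$. Away from $\pi_p\Z$, \eqref{eq:max} follows from \eqref{eq:infl} and uniform convergence.

\emph{Step 2: the graph.} Put $L=2\pi_p-\Delta(0,1)$. Join two vertices $v_1,v_2$ by a short edge of length $d$ and a long edge of length $L-d$. Attach to each of $v_1,v_2$ a pendant edge of length $\ell$ with a Dirichlet end.

Consider an eigenfunction with eigenvalue $(p-1)k^p$, where $k\le1$. On each pendant edge it is determined by its value at $v_i$ and has the sign of that value. Orient the cycle from $v_1$ to $v_2$ along the short edge. On the cycle, write $u=a\sin_ps$ and $u'=ak\sin_p's$ with $a>0$. Along an edge the amplitude $a$ is constant and the phase $s$ increases at rate $k$.

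At a vertex where $u\neq0$, the Kirchhoff condition reads $q(s_{\rm out})=q(s_{\rm in})+q(k\ell)$. By \eqref{eq:flow} and the continuity of $u$,
\begin{equation}\label{eq:kick}
s_{\rm out}=\Theta_\eta(s_{\rm in}),\qquad(a_{\rm in}/a_{\rm out})^p=\Theta_\eta'(s_{\rm in}),\qquad\eta=\eta(k).
\end{equation}
At a vertex where $u=0$ the phase and the amplitude are unchanged, so the first relation still holds. One turn, starting just before $v_1$, therefore sends the phase $s$ to
\[
\Pi_k(s)=\Theta_\eta\bigl(\Theta_\eta(s)+kd\bigr)+k(L-d),
\]
which is strictly increasing in $k$.

Define $t$ by $\Theta_\eta(s)=\pi_p-\omega+t$, where $\omega=\omega(k)$. Then $s=\pi_p-\Theta_\eta(\omega-t)$, and the phase on arrival at $v_2$ is $\omega+t$. The two jumps of the phase add up to $\Delta(t,k)$, so
\[
\Pi_k(s)-s=kL+\Delta(t,k).
\]
A sign-changing eigenfunction changes sign on the cycle, and the phase crosses $\pi_p\Z$ only upwards. Hence $\Pi_k(s)-s$ is a positive multiple of $2\pi_p$. But $\Pi_1(s)-s\le2\pi_p$ by \eqref{eq:max}, with equality only for $t\in\pi_p\Z$. So there is no sign-changing eigenfunction with $k<1$, and for $k=1$ there is at most one up to a scalar factor.

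\emph{Step 3: points of the spectrum.} Let $(t,k)$ be near $(0,1)$, with $\partial_t\Delta(t,k)=0$. Start with phase $0$ on the long edge, at distance $s/k$ before $v_1$, where $s=\pi_p-\Theta_\eta(\omega-t)$. Follow the cycle through $v_1$ and $v_2$, using \eqref{eq:kick}, until the phase equals $\pi_p$. Together with its continuation to the pendant edges, this gives a positive function. It occupies a part of the cycle of length $(\pi_p-\Delta(t,k))/k<L$.

By \eqref{eq:kick}, the $p$th power of the ratio of its initial and final amplitudes is
\[
\Theta_\eta'(s)\,\Theta_\eta'(\omega+t)=\frac{\Theta_\eta'(\omega+t)}{\Theta_\eta'(\omega-t)}.
\]
This equals $1$, because $\partial_t\Delta=\Theta_\eta'(\omega+t)-\Theta_\eta'(\omega-t)$. The slopes at the two ends thus have the same modulus, and a single negative arch completes the function on the rest of the long edge. In the coordinates \eqref{eq:h} we obtain the point of $\Sigma^*$
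\begin{equation}\label{eq:points}
h_+=\frac{\pi_p}k,\qquad h_-=L-\frac{\pi_p-\Delta(t,k)}{k}.
\end{equation}
For $(t,k)=(0,1)$ we get $h_+=h_-=\pi_p$. With Step 2, this shows that $\lambda_2=p-1$ and that $\lambda_2$ is simple.

\emph{Step 4: three branches.} Since $\Delta$ is even in $t$, the choice $t=0$ gives a $C^1$ curve through $(\lambda_2,\lambda_2)$. As $\eta_0\to0$, we have $\Delta(0,1)\to0$, $\eta'(1)\to\pi_p/2$ and $\partial_k\Delta(0,1)\to\pi_p/p'$. The slope of this curve at the diagonal therefore tends to $-(1+1/p')\ne-1$. For small $\eta_0$, its mirror image in the diagonal is a second curve of $\Sigma$, with a different tangent.

Next, using $y''(s_*)=0$, we find that as $\eta_0\to0$
\[
\frac{\partial_k\partial_t^2\Delta(0,1)}{2\eta_0}=\frac d2\,Y_{sss}(s_0,\eta_0)+\eta'(1)\,Y_{ss\eta}(s_0,\eta_0)\ \longrightarrow\ y'''(s_*)\Bigl(s_*-\frac{\pi_p}2+\frac{\pi_p}{4p'}\Bigr)\ne0 .
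\]
Fix $\eta_0$ small. Then $\partial_t^2\Delta(0,k)>0$ for all $k$ close to $1$ on one side of $1$. For these $k$, let $t_k$ maximize $\Delta(\cdot,k)$ on $[-\pi_p/2,\pi_p/2]$. By \eqref{eq:max}, $t_k\to0$ as $k\to1$, and
\[
0<\Delta(t_k,k)-\Delta(0,k)\le\bigl(\Delta(t_k,k)-\Delta(t_k,1)\bigr)-\bigl(\Delta(0,k)-\Delta(0,1)\bigr)=o(|k-1|).
\]
The point \eqref{eq:points} with $t=t_k$ is thus off the first curve, but at distance $o(|k-1|)$ from it. In particular it is also off the mirror curve. So each of these vertical lines $\mu=(p-1)k^p$ carries three distinct points of $\Sigma$, all tending to $(\lambda_2,\lambda_2)$. By Corollary~\ref{cor:local}, they lie on three different arcs.
\end{proof}

\section{Corners away from the diagonal}\label{sec:star}

Let $\Gamma$ be a star with $n\ge3$ edges of lengths $\ell_1\ge\dots\ge\ell_n$ close to $1$, with Dirichlet conditions at the pendant vertices. For $0\le h\le\frac12$, let $\Gamma_j(h)$ be the star obtained by shortening the $j$th edge by $h$. Put
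\[
D_j(k,h)=q\bigl(k(\ell_j-h)\bigr)+\sum_{i\ne j}q(k\ell_i).
\]
This function is strictly decreasing in $k$ on $(0,\pi_p/\ell_1)$. It has a zero $k_j(h)$ there, which is a $C^1$ function of $h$ and of the lengths. This is clear when all lengths equal $1$, and it persists for nearby lengths by the implicit function theorem and the compactness of $[0,\frac12]$. The equation $D_j=0$ is the Kirchhoff condition for a positive eigenfunction, so $\lambda_1(\Gamma_j(h))=(p-1)k_j(h)^p$. We set
\[
k(h)=\min_jk_j(h),\qquad T(h)=h+\frac{\pi_p}{k(h)} .
\]

\begin{prop}\label{prop:star}
Let $\ell_1>\dots>\ell_n$ and $0<h<\frac12$. In the coordinates \eqref{eq:h}, the point $(h_+,h_-)=(h,\pi_p/k(h))$ lies on $\fC$. It is a corner if and only if $T(h)=\ell_i+\ell_{i+1}$ for some $i$.
\end{prop}

\begin{proof}
Let $\mu=(p-1)(\pi_p/h)^p$. A terminal segment of length $h$ has first eigenvalue $\mu$. Hence Lemma~\ref{lem:part}(i) gives $G(\mu)\le\lambda_1(\Gamma_j(h))$ for every $j$. Conversely, apply Lemma~\ref{lem:part}(ii) to a solution at $(\mu,G(\mu))$. The set $U_+$ has first eigenvalue $\mu$, and $h<\ell_n$, so $U_+$ contains no whole edge. It is therefore a terminal segment of length $h$, and $U_-$ is the corresponding $\Gamma_j(h)$. Thus $G(\mu)=(p-1)k(h)^p$.

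Fix $h$ and write $k=k(h)$. Then $D_j(k,h)\ge0$ for all $j$, with equality exactly when $k_j(h)=k$. By \eqref{eq:yq},
\[
D_j(k,h)=\sum_iq(k\ell_i)+W\Bigl(k\bigl(\ell_j-\tfrac h2\bigr)\Bigr),\qquad W(s)=(p-1)\int_{s-kh/2}^{s+kh/2}\frac{d\xi}{y(\xi)} .
\]
The function $W$ is symmetric about $\pi_p/2$ and strictly increasing in $|s-\pi_p/2|$. Also $k(\ell_j-\frac h2)-\frac{\pi_p}2=k(\ell_j-\frac12T(h))$. So the minimum of the $k_j(h)$ is attained exactly by the edges whose length is closest to $T(h)/2$. If there is only one such edge, $k(\cdot)$ is $C^1$ near $h$.

Otherwise $T(h)=\ell_i+\ell_{i+1}$ for some $i$, and the minimizing edges are $i$ and $i+1$. For $\{j,j'\}=\{i,i+1\}$ we then have $k(\ell_j-h)=\pi_p-k\ell_{j'}$. Implicit differentiation of $D_j=0$ gives
\[
k_j'(h)=\frac{k}{\pi_p/k+A\,y(k\ell_{j'})},\qquad A=\sum_{l\ne i,i+1}\frac{\ell_l}{y(k\ell_l)}>0 .
\]
The numbers $k\ell_i$ and $k\ell_{i+1}$ are distinct points of $(0,\pi_p)$ whose sum is $\pi_p+kh\ne\pi_p$. Hence $y(k\ell_i)\ne y(k\ell_{i+1})$, and $k_i'(h)\ne k_{i+1}'(h)$. So $k(\cdot)=\min\{k_i,k_{i+1}\}$ has a corner at $h$.
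\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}(iii)]
First let all lengths equal $1$. Then $k=k(\frac12)$ solves $q(k/2)=-(n-1)q(k)$. Hence $k>\pi_p/2$, and $q(k/2)>-q(k)=q(\pi_p-k)$. It follows that $k<2\pi_p/3$, that is, $T(\frac12)>2$.

Now shorten the last edge slightly. We still have $T(\frac12)>2$, while $k(0)>\pi_p/2$ gives $T(0)<2$. Finally, replace the first $n-1$ lengths by distinct numbers so close to $1$ that
\[
T(0)<\ell_i+\ell_{i+1}<T(\tfrac12)\qquad\text{for }i=1,\dots,n-2 .
\]
The continuous function $T$ takes each of these $n-2$ distinct values on $(0,\frac12)$. Proposition~\ref{prop:star} gives $n-2$ corners, all with $h_+<\frac12<h_-$. Their mirror images in the diagonal are $n-2$ further corners.
\end{proof}

Two points remain open. The bound $N(n)$ obtained from cell decomposition is not explicit, and we do not know whether it can be taken linear in $n$, as the lower bound is. On domains of $\R^N$ with $N\ge2$, Theorem~\ref{thm:slope} leaves undecided whether the corners of the first curve can accumulate.

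\end{document}
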